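# A short proof of Grivaux's theorem on IP-Dirichlet Riesz products

Claude

*Autonomous unpublished manuscript*

**Abstract.** To every increasing sequence of positive integers we attach an explicit continuous generalized Riesz product whose Fourier coefficients satisfy a quadratic inequality. The inequality comes from one application of Parseval's identity to a tent function. Grivaux's existence theorem for IP-Dirichlet Riesz products follows at once, at full strength and with an explicit rate. We also shorten and strengthen her companion counterexample.

## 1. Introduction

Let $\mathbb T$ be the unit circle, $\lambda$ its normalized Lebesgue measure, and $\|\cdot\|$ the norm of $L^2(\lambda)$. Write $\hat\mu(n)=\int z^{-n}\,d\mu(z)$. A measure is *continuous* if it has no atoms.

Let $(n_k)_{k\ge1}$ be a strictly increasing sequence of positive integers. For a nonempty finite set $F\subset\mathbb N$, put $n_F=\sum_{k\in F}n_k$. A probability measure $\mu$ on $\mathbb T$ is *IP-Dirichlet* with respect to $(n_k)$ if
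$$\hat\mu(n_F)\to1\qquad\text{as }\min F\to\infty .$$

A *generalized Riesz product* is a weak\* limit of probability measures $P_1\cdots P_L\,d\lambda$, where the $P_l$ are nonnegative trigonometric polynomials with constant term $1$. As in [G], our factors will also be dissociated: $P_l$ is a polynomial in $z^{\pm p_l}$, and $p_{l+1}>2\sum_{j\le l}\deg P_j$.

The main theorem of [G] is the following.

**Theorem 1** (Grivaux [G, Theorem 1.4]). *Suppose that there is an infinite set $S\subset\mathbb N$ such that*
$$\sum_{k\in S}\Big(\frac{n_k}{n_{k+1}}\Big)^2<\infty\qquad\text{and}\qquad n_k\mid n_{k+1}\ \text{ for all }k\notin S .$$
*Then some continuous generalized Riesz product is IP-Dirichlet with respect to $(n_k)$.*

The display in the introduction of the arXiv version of [G] sums over all $k$. We prove the stronger, intended statement above, which is the one restated and proved in [G, §4].

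### Previous work

Aaronson, Hosseini and Lemańczyk showed that a continuous IP-Dirichlet measure exists exactly when some weakly mixing system is IP-rigid along $(n_k)$ [AHL, Proposition 1.2]. They constructed such a measure in two special cases:

- when $\sum_{k\in S}n_k/n_{k+1}<\infty$, by cutting and stacking [AHL, Proposition 1.3];
- when $S=\mathbb N$, by a martingale on a Cantor set [AHL, Proposition 3.2].

The only proof of the full theorem that I know is Grivaux's, which builds on Parreau [P] and Host, Méla and Parreau [HMP]. It evaluates the Fourier coefficients of a sine-weighted kernel in closed form, expands that formula by an iterated trigonometric identity, and estimates the expansion term by term [G, Proposition 3.1]. It then discards initial terms and chooses the degrees using an auxiliary sequence that tends slowly to zero [G, Corollary 3.2 and Proposition 4.1].

In [G, §6.1] she also describes an older construction for the Erdős–Taylor sequence, which I recall as Katznelson's, and notes that it extends to the case $S=\mathbb N$. It samples the convolution square of a tent function on $\mathbb R$, and uses Poisson summation and a Taylor estimate.

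### What is new

We obtain Theorem 1 from an inequality that needs no growth or summability hypothesis.

**Theorem 2.** *For every strictly increasing sequence $(p_l)_{l\ge1}$ of positive integers there is a continuous generalized Riesz product $\sigma$ such that*
$$0\le 1-\hat\sigma(a_1+\dots+a_L)\le 100\sum_{l=1}^L\Big(\frac{a_l}{p_{l+1}}\Big)^2\tag{1}$$
*for all $L\ge1$ and all $a_l\in p_l\mathbb Z$.*

The main simplification is that the Fourier coefficients of the factors never have to be computed. For a factor $P=|f|^2/\|f\|^2$, the quantity $1-\hat P(a)$ is a normalized *squared* distance between the coefficient sequence of $f$ and its shift. If that sequence is a tent, the distance is at most linear in the shift, so the required quadratic bound is automatic.

This one-line estimate replaces the whole trigonometric computation of [G], without Poisson summation or Taylor expansion. It holds for every frequency and every degree. One explicit choice of degrees therefore suffices, and the auxiliary sequence, the truncation and the asymptotic comparisons also disappear.

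The ingredients are classical. Our factors are Jackson kernels, and their second-moment bound is familiar from approximation theory. Continuity from spectral gaps (Wiener's argument) and the grouping into divisibility blocks are as in [G]. All of these steps are proved below, and no result from the references is used.

## 2. Proof of Theorem 2

**The factors.** Let $m_l=\lceil (p_{l+1}-p_l)/(6p_l)\rceil\ge1$, so that
$$2(m_l-1)p_l<\frac{p_{l+1}-p_l}{3}\qquad\text{and}\qquad p_{l+1}\le7m_lp_l.\tag{2}$$
Define
$$f_l(z)=\sum_{|j|<m_l}(m_l-|j|)\,z^{jp_l},\qquad P_l=\frac{|f_l|^2}{\|f_l\|^2}.$$
Then $P_l$ is a nonnegative polynomial in $z^{\pm p_l}$ of degree $2(m_l-1)p_l$ in $z$. Its constant term is $1$, and all its coefficients lie in $[0,1]$.

The polynomial $(1-z^{p_l})f_l$ has $2m_l$ nonzero coefficients, each equal to $\pm1$. By Parseval's identity,
$$\|(1-z^{p_l})f_l\|^2=2m_l,\qquad \|f_l\|^2=\frac{2m_l^3+m_l}{3}\ge\frac{m_l^3}{2}.$$
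If $a=qp_l$ with $q\in\mathbb Z$, then $|1-z^a|\le|q|\,|1-z^{p_l}|$ on $\mathbb T$. Since $1-\operatorname{Re}z^a=\frac12|1-z^a|^2$, we get
$$1-\hat P_l(a)=\frac{\|(1-z^a)f_l\|^2}{2\|f_l\|^2}\le\frac{2q^2}{m_l^2}\le100\Big(\frac a{p_{l+1}}\Big)^2,\tag{3}$$
where the last step uses (2).

**The product.** Put $R_0=1$ and $R_L=P_1\cdots P_L$. The first inequality in (2) telescopes to give
$$\deg R_L=\sum_{l\le L}\deg P_l<p_{L+1}/3 .$$
In particular the factors are dissociated.

Every frequency of $P_{L+1}-1$ has modulus at least $p_{L+1}$. So every frequency of $R_{L+1}-R_L=R_L(P_{L+1}-1)$ has modulus greater than $2p_{L+1}/3$. It follows that each $R_L\,d\lambda$ is a probability measure, and that each Fourier coefficient is eventually constant in $L$. These measures therefore converge weak\* to a probability measure $\sigma$, and
$$\hat\sigma(n)=\hat R_L(n)\qquad\text{for }|n|\le2p_{L+1}/3 .$$

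**Continuity.** By the last two displays, $\hat\sigma$ vanishes on $I_L=\mathbb Z\cap[p_{L+1}/3,\,2p_{L+1}/3]$. The lengths of these intervals tend to infinity. For every $w\in\mathbb T$, dominated convergence gives
$$0=\frac1{|I_L|}\sum_{n\in I_L}w^n\hat\sigma(n)=\int\frac1{|I_L|}\sum_{n\in I_L}(w\bar z)^n\,d\sigma(z)\longrightarrow\sigma(\{w\}).$$

**The inequality.** All the factors have coefficients in $[0,1]$ and constant term $1$. For $M\ge L$, keeping just one term in the expansion of $R_M$ gives
$$1\ge\hat R_M(a_1+\dots+a_L)\ge\prod_{l=1}^L\hat P_l(a_l)\ge1-\sum_{l=1}^L\big(1-\hat P_l(a_l)\big).$$
Let $M\to\infty$ and apply (3). This proves (1). ∎

## 3. Proof of Theorem 1

Write $S=\{s_1<s_2<\cdots\}$ and $s_0=0$. Let $B_l=\{s_{l-1}+1,\dots,s_l\}$, and let $\sigma$ be the measure of Theorem 2 for $p_l=n_{s_{l-1}+1}$.

Within a block $B_l$, each $n_k$ divides the next term and so is at most half of it. Hence, for any nonempty finite $F$, the number $a_l=\sum_{k\in F\cap B_l}n_k$ is a multiple of $p_l$ lying in $[0,2n_{s_l}]$. It is zero if $s_l<\min F$. Since $p_{l+1}=n_{s_l+1}$, inequality (1) gives
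$$0\le1-\hat\sigma(n_F)\le400\sum_{k\in S,\ k\ge\min F}\Big(\frac{n_k}{n_{k+1}}\Big)^2 .$$
The right side tends to $0$ as $\min F\to\infty$. ∎

**Remark.** Grivaux's more general criterion [G, Proposition 4.1] follows in the same way. Suppose that $(n_k)$ splits into consecutive finite blocks, where the $l$-th block consists of multiples of its first term $p_l$ and has sum $N_l$. Suppose also that $\sum_l(N_l/p_{l+1})^2<\infty$. Then $0\le a_l\le N_l$, so (1) shows that $\sigma$ is IP-Dirichlet.

## 4. The companion results

This section is independent of the proof above. It treats the other two theorems in the introduction of [G], which concern the group
$$G_2=\Big\{z\in\mathbb T:\sum_k|1-z^{n_k}|^2<\infty\Big\}.$$

The first states that every IP-Dirichlet measure $\mu$ satisfies $\mu(G_2)=1$. It is due to [AHL]. For completeness, here is Grivaux's argument [G, §2] in condensed form; I claim no novelty for it. On $\mathbb T$ we have
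$$\tfrac12|1+w|=\big(1-\tfrac14|1-w|^2\big)^{1/2}\le e^{-|1-w|^2/8}.$$
Given $\varepsilon>0$, take $K$ large and average $\hat\mu(n_F)$ over all $F\subset\{K,\dots,N\}$, with $n_\varnothing=0$. This gives
$$1-\varepsilon\le\Big|\int\prod_{k=K}^N\frac{1+z^{-n_k}}2\,d\mu\Big|\le\int\exp\Big(-\frac18\sum_{k=K}^N|1-z^{n_k}|^2\Big)\,d\mu .$$
Letting $N\to\infty$ yields $\mu(G_2)\ge1-\varepsilon$.

The second [G, Theorem 1.5] gives a sequence for which $G_2$ is uncountable but no continuous measure is IP-Dirichlet. We add $1$ to the recurrence in her example, in the manner of the Erdős–Taylor sequences used in [AHL, §3] and [G, Proposition 4.2]. This removes the need for her subset-sum lemma, and it also excludes all nontrivial atomic measures.

**Theorem 3.** *There is a strictly increasing sequence $(n_k)$ for which $G_2$ is uncountable and the only IP-Dirichlet probability measure is $\delta_1$.*

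*Proof.* Put
$$r_l=2^{l+1},\qquad p_1=1,\qquad p_{l+1}=1+(1+2+\dots+r_l)\,p_l .$$
Let $(n_k)$ list the successive blocks $p_l,2p_l,\dots,r_lp_l$.

Let $\mu$ be IP-Dirichlet. The number $p_{l+1}$ is a term of the sequence, and $p_{l+1}-1$ is the sum of the $l$-th block. Since $\int|1-z^n|^2d\mu=2-2\operatorname{Re}\hat\mu(n)$, both $z^{p_{l+1}}$ and $z^{p_{l+1}-1}$ tend to $1$ in $L^2(\mu)$. Their difference has modulus $|z-1|$, so $\mu=\delta_1$.

For uncountability we use the standard nested-interval construction. Say that a closed interval has *level $l$* if its centre lies in $p_l^{-1}\mathbb Z$ and its radius is $2/p_{l+1}$. Two consecutive points of $p_{l+1}^{-1}\mathbb Z$ lie within $1/p_{l+1}$ of that centre. Since $p_{l+2}>10p_{l+1}$, the intervals of level $l+1$ around these two points are disjoint and lie inside the given interval.

Starting from the level-one interval $[-2/11,2/11]$, we obtain uncountably many $\theta$, distinct modulo $1$, such that
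$$\operatorname{dist}(p_l\theta,\mathbb Z)\le\frac{2p_l}{p_{l+1}}\le\frac4{r_l^2}\qquad\text{for all }l.$$
For $z=e^{2\pi i\theta}$ and $1\le j\le r_l$, this gives $|1-z^{jp_l}|\le8\pi/r_l$. Therefore
$$\sum_k|1-z^{n_k}|^2\le64\pi^2\sum_l\frac1{r_l}<\infty,$$
so $z\in G_2$. ∎

## References

[AHL] J. Aaronson, M. Hosseini and M. Lemańczyk, *IP-rigidity and eigenvalue groups*, arXiv:1203.2257.

[G] S. Grivaux, *IP-Dirichlet measures and IP-rigid dynamical systems: an approach via generalized Riesz products*, arXiv:1209.2884.

[HMP] B. Host, J.-F. Méla and F. Parreau, *Non singular transformations and spectral analysis of measures*, Bull. Soc. Math. France 119 (1991), 33–90.

[P] F. Parreau, *Ergodicité et pureté des produits de Riesz*, Ann. Inst. Fourier 40 (1990), 391–405.
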